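\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=0.35in,font=small,labelfont=bf]{caption}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}

\newcommand{\CCC}{\mathcal{C}}
\newcommand{\GGG}{\mathcal{G}}
\newcommand{\MMM}{\mathcal{M}}
\newcommand{\NNN}{\mathcal{N}}
\newcommand{\PPP}{\mathcal{P}}
\newcommand{\cwd}{\operatorname{cwd}}
\newcommand{\lcw}{\operatorname{lcw}}

\title{A short proof for the Brignall--Cocks minimal classes of unbounded clique-width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brignall and Cocks associated a hereditary graph class $\GGG^\delta$ with each triple $\delta=(\alpha,\beta,\gamma)$ describing the edges of an infinite grid. They proved that $\GGG^\delta$ has unbounded clique-width exactly when a two-row parameter $\NNN^\delta$ is unbounded. They also proved that such a class is minimal, for both clique-width and linear clique-width, when $\delta$ satisfies a recurrence condition and a second parameter $\MMM^\beta$ is bounded.

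We give short, self-contained proofs of both theorems in full generality. Unboundedness comes from counting the rows of a tall rectangle that are split by a balanced cut, and needs no Ramsey theory. Minimality comes from one greedy sweep, which either finds a forbidden square or cuts the graph into two parts with few neighbourhoods between them.
\end{abstract}

\section{Introduction}

The first minimal hereditary classes of unbounded clique-width, the bipartite permutation graphs and the unit interval graphs, were found by Lozin~\cite{lozin}. Atminas, Brignall, Lozin and Stacho~\cite{abls} added two more. Collins, Foniok, Korpelainen, Lozin and Zamaraev~\cite{collins} then gave infinitely many, and Brignall and Cocks~\cite{uncountable} uncountably many.

These examples all belong to a framework introduced by Brignall and Cocks in~\cite{framework}. A triple $\delta=(\alpha,\beta,\gamma)$ prescribes the edges of an infinite grid: $\alpha$ joins consecutive columns by matchings, chains or their complements, $\beta$ joins chosen non-consecutive columns completely, and $\gamma$ makes each column a clique or an independent set. The finite induced subgraphs form the class $\GGG^\delta$. Finite versions of these grids also appear as the obstructions in recent work of Duron, M\"ahlmann and Toru\'nczyk~\cite{dmt} on well-quasi-ordering.

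The main theorem of~\cite{framework} is the second of the following statements, and the first identifies the triples to which it can apply.
\begin{enumerate}[label=(\alph*)]
\item $\GGG^\delta$ has unbounded clique-width if and only if the parameter $\NNN^\delta$, which counts neighbourhoods between two rows, is unbounded (Theorem~\ref{thm:unbounded} below).
\item If, in addition, $\delta$ is $\NNN^\delta$-bounded recurrent and the parameter $\MMM^\beta$ is bounded, then $\GGG^\delta$ is minimal of unbounded clique-width and of unbounded linear clique-width (Theorem~\ref{thm:minimal} below).
\end{enumerate}
We reprove both from the definitions. The only earlier proofs that we know in this generality are those of~\cite{framework}.

There, (a) is proved on square grids, using a case analysis of coloured pairs of vertices, Ramsey's theorem, and separate arguments according to whether $\alpha$ has finitely or infinitely many chains. We use a rectangle that is much taller than it is wide. A balanced cut with few neighbourhoods must then have a whole row on each side, and these two rows exhibit $\NNN^\delta$ directly. Counting the rows split by a balanced cut is a known device; see, for instance, Kwon, Pilipczuk and Siebertz~\cite{kps}.

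For (b) we keep the overall plan of~\cite{lozin,collins,framework}: cut the graph at each repetition of a forbidden square, and build the pieces one after another. The simplification is in the cut. In~\cite{framework} it is obtained from veins, fat veins and slices, a five-colouring of the vertices, and a reduction from four letters to two. We cut each row at a single missing vertex. Collins et al.~\cite[Section~3.3]{collins} did this when there are only matchings and their complements, using the first missing vertex of the row. Our contribution is a rule for choosing the missing vertex that also works in the presence of chains. The vertices collected by this rule play the part of the full veins of~\cite{framework}.

Section~\ref{sec:prelim} contains the definitions and two standard facts about clique-width, with proofs. We prove (a) in Section~\ref{sec:unbounded} and (b) in Section~\ref{sec:minimal}. Section~\ref{sec:conclusion} compares our bound with the original one.

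\section{Preliminaries}\label{sec:prelim}

\subsection{Graphs and neighbourhoods}

Graphs are simple, and $[a,b]$ denotes an interval of $\mathbb{N}=\{1,2,\dots\}$. A class is \emph{hereditary} if it is closed under induced subgraphs. A graph is \emph{$H$-free} if none of its induced subgraphs is isomorphic to $H$. A vertex \emph{distinguishes} two other vertices if it is adjacent to exactly one of them.

For disjoint finite sets $X,Y$ of vertices of a graph, let
\[
\mu(X,Y)=\bigl|\{N(u)\cap Y : u\in X\}\bigr|
\]
be the number of neighbourhoods that vertices of $X$ have in $Y$. This does not increase when $X$ or $Y$ is replaced by a subset. Whenever the terms are defined,
\begin{align}
\mu(X\cup X',Y)&\le \mu(X,Y)+\mu(X',Y),\label{eq:sum}\\
\mu(X,Y\cup Y')&\le \mu(X,Y)\,\mu(X,Y'),\label{eq:product}\\
\mu(Y,X)&\le 2^{\mu(X,Y)}.\label{eq:swap}
\end{align}
The first two inequalities are immediate. For the third, group the vertices of $X$ by their neighbourhoods in $Y$; the neighbourhood in $X$ of any vertex of $Y$ is a union of groups.

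\subsection{The hereditary classes \texorpdfstring{$\GGG^\delta$}{G-delta}}

A \emph{triple} $\delta=(\alpha,\beta,\gamma)$ consists of an infinite word $\alpha$ over $\{0,1,2,3\}$, a symmetric set $\beta\subseteq\{(x,y)\in\mathbb{N}^2:|x-y|>1\}$ of \emph{bonds}, and an infinite binary word $\gamma$. The graph $\PPP^\delta$ has a vertex $v_{x,i}$ in column $x$ and row $i$ for all $x,i\in\mathbb{N}$. Columns are numbered from the left and rows from the bottom. For $x\le y$, distinct vertices $v_{x,i}$ and $v_{y,j}$ are adjacent precisely in the following cases:
\begin{enumerate}[label=(\roman*)]
\item $y=x$ and $\gamma_x=1$;
\item $y=x+1$, and $i=j$, $i\ne j$, $i\ge j$ or $i<j$ according as $\alpha_x$ is $0$, $1$, $2$ or $3$;
\item $y>x+1$ and $(x,y)\in\beta$.
\end{enumerate}
The class $\GGG^\delta$ consists of the finite induced subgraphs of $\PPP^\delta$, up to isomorphism.

Columns $x$ and $x+1$ form a \emph{matching link} if $\alpha_x\in\{0,1\}$, and a \emph{chain link} if $\alpha_x\in\{2,3\}$. We write $C_x$ for the set of vertices in column $x$. For a finite interval $Q$, we put $C_Q=\bigcup_{x\in Q}C_x$ and $R_i(Q)=\{v_{x,i}:x\in Q\}$, and we let $H(Q,n)$ be the subgraph induced by $R_1(Q)\cup\dots\cup R_n(Q)$. The following facts can be read off from (i)--(iii).

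\begin{obs}\label{obs}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item The adjacency of distinct vertices $v_{x,i}$ and $v_{y,j}$ is determined by $x$, $y$ and the sign of $i-j$. If $|x-y|\ne1$, it is determined by $x$ and $y$ alone.
\item If $v_{y,j}$ distinguishes $v_{x,i}$ and $v_{x,i'}$, where $i<i'$, then $|x-y|=1$ and $i\le j\le i'$. If, moreover, columns $x$ and $y$ form a matching link, then $j\in\{i,i'\}$.
\item If $i<i'$ and $|x-y|=1$, then one of $v_{y,i}$, $v_{y,i'}$ distinguishes $v_{x,i}$ and $v_{x,i'}$, namely $v_{y,i}$ if $y<x$ and $v_{y,i'}$ if $y>x$.
\end{enumerate}
\end{obs}

\subsection{Clique-width, cuts and orderings}

An \emph{$r$-expression} builds a graph, using $r$ labels, by four operations: create a labelled vertex; take the disjoint union of two labelled graphs; join all vertices with one label to all vertices with another; and change one label to another throughout. The \emph{clique-width} $\cwd(G)$ is the least $r$ for which $G$ has an $r$-expression. The \emph{linear clique-width} $\lcw(G)$ is defined in the same way, except that each union may add only one vertex. Thus $\cwd(G)\le\lcw(G)$. A hereditary class is \emph{minimal} of unbounded (linear) clique-width if that parameter is unbounded on the class but bounded on each proper hereditary subclass.

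Both parts of the next lemma are well known. Part (b) is one half of Gurski's comparison of linear clique-width with neighbourhood-width~\cite{gurski}.

\begin{lemma}\label{lem:standard}
Let $G$ be a finite graph with vertex set $V$, and let $r\in\mathbb{N}$.
\begin{enumerate}[label=(\alph*)]
\item If $|V|\ge2$ and $\cwd(G)\le r$, then $V$ has a partition into sets $X,Y$, each of size at least $|V|/3$, with $\mu(X,Y)\le r$.
\item If $V$ can be ordered so that $\mu(X,V\setminus X)\le r$ for every initial segment $X$, then $\lcw(G)\le r+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Descend through an $r$-expression for $G$, taking a larger side at each union. Stop at the first subexpression whose vertex set $X$ has size at most $2|V|/3$. Then $|X|\ge|V|/3$. All edges leaving $X$ are created later, and later operations treat equally labelled vertices alike. Hence $\mu(X,V\setminus X)\le r$.

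(b) Add the vertices in order. After building an initial segment $X$, we require that two vertices share a label exactly when they have the same neighbourhood in $V\setminus X$, so at most $r$ labels are in use. Create the next vertex $u$ with a spare label. Its neighbours in $X$ form a union of label classes, so we can join it to them. Vertices that share a label still have the same neighbourhood outside $X\cup\{u\}$, so merging labels restores the requirement.
\end{proof}

\section{Classes \texorpdfstring{$\GGG^\delta$}{G-delta} of unbounded clique-width}\label{sec:unbounded}

We show that the clique-width of the graphs on a given interval of columns is controlled, from above and from below, by two rows.

\subsection{The parameter \texorpdfstring{$\NNN^\delta$}{N-delta} and the row order}

For a finite interval $Q$, define
\[
\NNN^\delta(Q)=\mu\bigl(R_1(Q),R_2(Q)\bigr).
\]
We say that $\NNN^\delta$ is \emph{unbounded} if $\NNN^\delta([1,n])$ is unbounded as $n\to\infty$. By Observation~\ref{obs}(a), $\NNN^\delta(Q)=\mu(R_i(Q),R_j(Q))$ whenever $i<j$.

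The \emph{row order} lists a finite set of vertices of $\PPP^\delta$ from the bottom row upwards, and from left to right within each row. This is also the order in which vertices are inserted in~\cite{framework}.

\begin{lemma}\label{lem:roworder}
Let $Q$ be a finite interval and let $U\subseteq C_Q$ be finite. If $S$ is an initial segment of $U$ in the row order, then $\mu(S,U\setminus S)\le\NNN^\delta(Q)+1$.
\end{lemma}

\begin{proof}
We may assume that $S$ is non-empty, with last vertex $z$. Take $v_{x,i}\in S\setminus\{z\}$ and $v_{y,j}\in U\setminus S$. Since $z$ comes strictly between them, either $i<j$, or $i=j$ and $y\ge x+2$. In both cases Observation~\ref{obs}(a) shows that they are adjacent if and only if $v_{x,1}$ and $v_{y,2}$ are. So $\mu(S\setminus\{z\},U\setminus S)\le\NNN^\delta(Q)$, and $z$ contributes at most one more neighbourhood.
\end{proof}

\subsection{Balanced cuts of a tall rectangle}

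\begin{lemma}\label{lem:tall}
Let $Q$ be an interval of $q$ columns and let $r\in\mathbb{N}$. If $H(Q,6qr)$ has clique-width at most $r$, then $\NNN^\delta(Q)\le2^r$.
\end{lemma}

\begin{proof}
Partition the vertices of $H(Q,6qr)$ into $X$ and $Y$ as in Lemma~\ref{lem:standard}(a). Call a row \emph{mixed} if it meets both sets. For each mixed row $i$ there are $x,y\in Q$ with
\[
|x-y|=1,\qquad v_{x,i}\in X,\qquad v_{y,i}\in Y.
\]
Fix the ordered pair $(x,y)$ and consider the rows $i$ for which this holds. By Observation~\ref{obs}(c), their vertices $v_{x,i}$ have pairwise different neighbourhoods in $Y$, so there are at most $r$ such rows. There are $2(q-1)$ choices of $(x,y)$, so fewer than $2qr$ rows are mixed.

The mixed rows therefore hold less than a third of the vertices, and each of $X$ and $Y$ has a vertex outside them. Thus $R_i(Q)\subseteq X$ and $R_j(Q)\subseteq Y$ for some $i\ne j$. If $i<j$, then $\NNN^\delta(Q)\le\mu(X,Y)\le r$. If $j<i$, then $\NNN^\delta(Q)\le\mu(Y,X)\le2^r$ by~\eqref{eq:swap}.
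\end{proof}

\begin{thm}[Brignall and Cocks~\cite{framework}]\label{thm:unbounded}
Let $\delta$ be any triple. Clique-width is unbounded on $\GGG^\delta$ if and only if $\NNN^\delta$ is unbounded.
\end{thm}

\begin{proof}
If $\NNN^\delta([1,n])\le N$ for all $n$, then Lemmas~\ref{lem:roworder} and~\ref{lem:standard}(b) give $\cwd(G)\le\lcw(G)\le N+2$ for all $G\in\GGG^\delta$. If $\cwd(G)\le r$ for all $G\in\GGG^\delta$, then Lemma~\ref{lem:tall} gives $\NNN^\delta([1,n])\le2^r$ for all $n$.
\end{proof}

As in~\cite{framework}, $\Delta$ denotes the set of triples satisfying these equivalent conditions.

\section{Minimal classes \texorpdfstring{$\GGG^\delta$}{G-delta}}\label{sec:minimal}

Every proper hereditary subclass of $\GGG^\delta$ excludes some square $H(W,k)$, where $W$ is an interval of $k$ columns. We first show how to cut a graph inside $W$, and then repeat the cut wherever the pattern of $W$ recurs.

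\subsection{Cutting at missing vertices}

The following lemma makes no assumption on $\delta$.

\begin{lemma}\label{lem:cut}
Let $W=[a,b]$ be an interval of $k$ columns, and let $V$ be a finite set of vertices of $\PPP^\delta$ that induces an $H(W,k)$-free graph. Then there is a set $L$ with
\[
V\cap C_{[1,a-1]}\subseteq L\subseteq V\cap C_{[1,b-1]}
\]
such that $\mu(L\cap C_x,V\setminus L)\le2k$ for every column $x$.
\end{lemma}

\begin{proof}
Divide $W$ at its chain links into intervals, called \emph{blocks}. Two consecutive columns of $W$ then lie in the same block exactly when they form a matching link.

We sweep through the rows, choosing a column $c_i\in W$ for each row $i$ (see Figure~\ref{fig:sweep}). Start in row $1$ at the rightmost block. When in row $i$ at block $B$, proceed as follows.
\begin{enumerate}[label=(\roman*)]
\item If $R_i(B)\not\subseteq V$, choose $c_i\in B$ with $v_{c_i,i}\notin V$. Move up to row $i+1$, staying at $B$.
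\item If $R_i(B)\subseteq V$, \emph{collect} the vertices of $R_i(B)$. Move one block to the left, staying in row $i$. If there is no block to the left, call row $i$ \emph{final}, set $c_i=a$, and restart in row $i+1$ at the rightmost block.
\end{enumerate}
Now put
\[
L=\{v_{x,i}\in V: x<c_i\}.
\]
The two inclusions hold because $a\le c_i\le b$.

\medskip\noindent
\emph{Claim 1. There are fewer than $k$ final rows.}

Each final row completes a \emph{pass} of the sweep across $W$. The $t$-th pass collects one vertex $u_{x,t}\in V$ in each column $x\in W$, and later passes use strictly higher rows. Suppose that $k$ passes are completed. We check that $u_{x,t}\mapsto v_{x,t}$, for $x\in W$ and $t\in[1,k]$, is an isomorphism onto $H(W,k)$, contrary to hypothesis.

The map preserves columns, and it preserves the vertical order of vertices from different passes. By Observation~\ref{obs}(a), only the pairs $u_{x,t},u_{x+1,t}$ remain to be checked. Across a matching link these two vertices lie in the same row. Across a chain link, $u_{x,t}$ is collected later, so it is at least as high as $u_{x+1,t}$. In either case they are adjacent exactly when $\alpha_x\in\{0,2\}$, and the same is true of $v_{x,t},v_{x+1,t}$. This proves Claim~1.

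\medskip
Partition the rows into \emph{bands}: each final row is a band, and so is each maximal interval of non-final rows. By Claim~1 there are fewer than $2k$ bands, so the lemma follows from the next claim.

\medskip\noindent
\emph{Claim 2. No vertex of $V\setminus L$ distinguishes two vertices of $L$ that lie in the same column and the same band.}

Suppose that $v_{y,j}\in V\setminus L$ distinguishes two such vertices $v_{x,i}$ and $v_{x,i'}$, with $i<i'$. Their band has more than one row, so its rows are non-final. By Observation~\ref{obs}(b), $|x-y|=1$ and $i\le j\le i'$. In particular, row $j$ is non-final and $v_{c_j,j}\notin V$. From $v_{y,j}\in V\setminus L$ and $v_{x,i'}\in L$ we obtain
\[
c_j<y\qquad\text{and}\qquad x<c_{i'}.
\]
As $|x-y|=1$, it follows that $c_j\le x,y\le c_{i'}$.

Within a band the sweep never moves to the right, so the block of $c_{i'}$ is not to the right of the block of $c_j$. Hence these blocks coincide, and contain both $x$ and $y$. Columns $x$ and $y$ thus form a matching link, and Observation~\ref{obs}(b) gives $j\in\{i,i'\}$. But then $v_{x,j}\in L$, so $x<c_j<y$. This contradicts $|x-y|=1$.
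\end{proof}

\begin{figure}[ht]
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{r|cc|c|cc|l}
6&\bullet& &\bullet&\times&\circ&c_6=4\\
5&\boxed{\circ}&\boxed{\circ}& &\circ& &c_5=1\text{ (final)}\\
4&\times&\circ&\circ& &\circ&c_4=1\\
3&\bullet&\times&\boxed{\circ}&\circ&\circ&c_3=2\\
2&\bullet&\bullet&\times&\boxed{\circ}&\boxed{\circ}&c_2=3\\
1&\bullet&\bullet&\bullet&\bullet&\times&c_1=5\\
\hline
 &1&2&3&4&5&
\end{array}
\]
\caption{The sweep on $W=[1,5]$ when $\alpha$ begins $0220$. Vertical lines separate the blocks. Vertices of $L$ are drawn as $\bullet$ and those of $V\setminus L$ as $\circ$. Collected vertices are boxed, and $\times$ marks the missing vertices chosen in step~(i).}
\label{fig:sweep}
\end{figure}

\subsection{The parameter \texorpdfstring{$\MMM^\beta$}{M-beta}}

Regard $\beta$ as the edge set of a graph on $\mathbb{N}$. With $\mu$ computed in this graph, define, for $n\ge2$,
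\[
\MMM^\beta(n)=\max_{1\le m<n}\mu\bigl([1,m],[m+1,n]\bigr).
\]
We say that $\MMM^\beta$ is \emph{bounded} if these numbers have a common upper bound.

\begin{cor}\label{cor:cut}
If $\MMM^\beta(n)\le M$ for all $n$, then the set $L$ in Lemma~\ref{lem:cut} satisfies $\mu(L,V\setminus L)\le M+2k^2$.
\end{cor}

\begin{proof}
Choose $n\ge b$ with $V\setminus L\subseteq C_{[a,n]}$. The adjacencies between $C_{[1,a-2]}$ and $C_{[a,n]}$ are given by $\beta$ alone, so the vertices of $L\cap C_{[1,a-2]}$ have at most $M$ neighbourhoods in $V\setminus L$. The rest of $L$ lies in the $k$ columns $a-1,\dots,b-1$, and each of these contributes at most $2k$ neighbourhoods.
\end{proof}

\subsection{When \texorpdfstring{$\GGG^\delta$}{G-delta} is minimal}

Let $W$ be a finite interval of at least two columns. A translate $W'$ of $W$ is a \emph{copy} of $W$ if the translation preserves the letters of $\alpha$ on links inside $W$, the bonds and non-bonds inside $W$, and the letters of $\gamma$ on $W$. In the language of~\cite{framework}, $\delta_W$ and $\delta_{W'}$ are the same factor. In this case $H(W',n)\cong H(W,n)$ for all $n$.

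If $W'$ is a copy of $W$, and $W''$ is the first copy lying wholly to the right of $W'$, then $[\min W',\max W'']$ is a \emph{$W$-gap}. The triple $\delta$ is \emph{$\NNN^\delta$-bounded recurrent} if every such $W$ has infinitely many copies, and $\NNN^\delta(Q)$ is bounded, in terms of $W$, over all $W$-gaps $Q$.\footnote{The condition is unchanged if one admits only those gaps in which no other copy starts between the starts of $W'$ and $W''$. Indeed, any $W$-gap either has at most $3|W|$ columns or extends a gap of this special kind by fewer than $|W|$ columns, and adding one column raises $\NNN^\delta$ from $N$ to at most $2N+1$.} Finally, $\Delta_{min}$ is the set of $\NNN^\delta$-bounded recurrent triples in $\Delta$ for which $\MMM^\beta$ is bounded.

\begin{thm}[Brignall and Cocks~\cite{framework}]\label{thm:minimal}
For every $\delta\in\Delta_{min}$, the hereditary class $\GGG^\delta$ is minimal of unbounded clique-width and minimal of unbounded linear clique-width.
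\end{thm}

\begin{proof}
Both parameters are unbounded on $\GGG^\delta$, since $\delta\in\Delta$. It suffices to bound the linear clique-width of a proper hereditary subclass $\CCC$. A graph in $\GGG^\delta\setminus\CCC$ is an induced subgraph of $H(W_1,k)$ for some interval $W_1$ of $k\ge2$ columns. Hence every graph in $\CCC$ is $H(W_1,k)$-free.

For $t\ge2$, let $W_t$ be the first copy of $W_1$ lying wholly to the right of $W_{t-1}$, and let $Q_t=[\min W_{t-1},\max W_t]$. Also let $Q_1=[1,\max W_1]$. All the $Q_t$ except the first are $W_1$-gaps, so there is an $N$ with $\NNN^\delta(Q_t)\le N$ for all $t$. Let $M$ be a bound on $\MMM^\beta$, and put $K=M+2k^2$. These constants depend only on $\delta$ and $\CCC$.

Take $G\in\CCC$, embedded in $\PPP^\delta$ with vertex set $V$. It is $H(W_t,k)$-free for every $t$. Let $L_t$ be the set given by Lemma~\ref{lem:cut} for $W_t$, and let $L_0=\emptyset$. The inclusions in that lemma show that $L_0\subseteq L_1\subseteq\cdots$, that $L_t=V$ for large $t$, and that the \emph{panel} $P_t=L_t\setminus L_{t-1}$ lies in $C_{Q_t}$. By Corollary~\ref{cor:cut}, $\mu(L_t,V\setminus L_t)\le K$ for all $t$.

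Order $V$ by listing $P_1,P_2,\dots$ in turn, each in the row order. Any initial segment has the form $X=L_{t-1}\cup S$, with $S$ an initial segment of $P_t$, and then $V\setminus X=(P_t\setminus S)\cup(V\setminus L_t)$. By \eqref{eq:sum}, \eqref{eq:product} and Lemma~\ref{lem:roworder},
\begin{align*}
\mu(X,V\setminus X)
&\le\mu(L_{t-1},V\setminus L_{t-1})+\mu(S,P_t\setminus S)\,\mu(L_t,V\setminus L_t)\\
&\le K+(N+1)K.
\end{align*}
Lemma~\ref{lem:standard}(b) now gives $\lcw(G)\le(N+2)K+1$.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

The construction in~\cite{framework} uses $4k^2+MN+M+2J+2$ labels, where $J$ bounds the number of chain links in a gap. A slightly finer count shows that our ordering does as well, without the term $2J$. In the last step above, let $W_t=[a,b]$, and set aside the last vertex of $S$. By the proofs of Lemma~\ref{lem:roworder} and Corollary~\ref{cor:cut}, together with~\eqref{eq:product}, the remaining vertices of $S$ in $C_{[1,a-2]}$ have at most $MN$ neighbourhoods in $V\setminus X$. Those in any one of the columns $a-1,\dots,b-1$ have a single neighbourhood in $P_t\setminus S$, and so at most $2k$ in $V\setminus X$. Thus $\mu(X,V\setminus X)\le K+1+MN+2k^2$, and
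\[
\lcw(G)\le4k^2+MN+M+2.
\]

Brignall and Cocks conjectured that $\GGG^\delta$ is minimal only when $\delta\in\Delta_{min}$, and we do not address that converse. In our proof, the bound on $\MMM^\beta$ enters only through Corollary~\ref{cor:cut}, and recurrence only through the choice of the intervals $W_t$.

\end{document}
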